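\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrB}{\mathscr{B}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\scrT}{\mathscr{T}}

\begin{document}

\title[Twisted Poincar\'e series and zeta functions in rank two]{Twisted Poincar\'e series and zeta functions in rank two: a proof from the braid relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang and McCallum factored the twisted Poincar\'e series of the affine Weyl groups of rank two, and deduced an Ihara-type formula for finite quotients of two-dimensional Bruhat--Tits buildings. We give a short proof of both results. The inverse of the series is a sum of seven terms, and a few applications of the braid relations turn this sum into the required product. No tiling argument is needed, and the additivity of lengths comes out as a consequence.
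\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field and let $\Ga$ be a discrete torsion-free cocompact subgroup of $G=\mathrm{SL}_2(F)$. The quotient $\scrB_\Ga$ of the Bruhat--Tits tree by $\Ga$ is a finite graph. Its Ihara zeta function \cite{Iha} is the product
$$Z(\scrB_\Ga,u)=\prod_{c}(1-u^{\ell(c)})^{-1}$$
over the classes $c$ of primitive closed geodesics. Hashimoto \cite{Has} computed this function from the representation $\pi_\Ga$ of the Iwahori--Hecke algebra on the edges of $\scrB_\Ga$. Hoffman \cite{Hof} then recast the answer in terms of the twisted Poincar\'e series of the parabolic subgroups of the affine Weyl group $(W,S)$:
$$Z(\scrB_\Ga,u)=\prod_{I\subset S}\det W_I(\pi_\Ga,u)^{(-1)^{|I|+|S|}}.$$

For simply connected split simple groups of rank two, Kang and McCallum \cite{KM} replaced geodesics by straight strips of two types $w_1,w_2\in W$ and proved
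\begin{equation}\label{eq-main}
Z_{w_1}(\scrB_\Ga,u^{\ell(w_1)})\,Z_{w_2}(\scrB_\Ga,u^{\ell(w_2)})=\prod_{I\subset S}\det W_I(\pi_\Ga,u)^{(-1)^{|I|+|S|}}.
\end{equation}
The core of their result is an ordered factorization of the noncommutative series $W(\rho,u)$, valid for every representation $\rho$ of the Hecke algebra. Their proof has four steps. They evaluate the untwisted series, check in each type that $\ell(w_i^k)=k\ell(w_i)$, and tile the plane in stages by a sequence of fourteen figures. A counting lemma then shows that the resulting decomposition of $W$ preserves lengths. Kang and Yu \cite{KY1} later extended \eqref{eq-main} to types $\tilde A_n$ and $\tilde C_n$, again by constructing length-preserving decompositions of $W$. A different line of generalization of Ihara's work leads to Langlands $L$-functions; see \cite{KL,KY2}.

In this paper we factor the \emph{inverse} of $W(\rho,u)$ instead. By Steinberg's formula, the inverse is a finite sum involving only dihedral groups and groups of order two. One identity, common to all three types, simplifies this sum, and a few lines in each type factor the result. None of the four steps above is used. In particular, the equality $\ell(w_i^k)=k\ell(w_i)$ and the decomposition of $W$ can be read off from the factorization.

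The theorems, the elements $w_i$ and the shape of the factorizations are due to \cite{KM}. Our contribution is the calculation in Section \ref{sec-ranktwo}.

Section \ref{sec-series} recalls twisted Poincar\'e series and Steinberg's formula. Section \ref{sec-ranktwo} proves the factorization. In Section \ref{sec-zeta} we identify straight strips with walks in a directed graph and deduce \eqref{eq-main}.

\section{Twisted Poincar\'e series}\label{sec-series}

\subsection{Hecke algebras and twisted series}
Let $(W,S)$ be a Coxeter system with $S$ finite and with length function $\ell$. Its Hecke algebra $H_q(W,S)$ has a basis $\{e_w\}_{w\in W}$ satisfying $(e_s+1)(e_s-q)=0$ for $s\in S$ and
$$e_ve_w=e_{vw}\qquad\text{whenever }\ell(vw)=\ell(v)+\ell(w).$$
Given a representation $(\rho,V)$ of $H_q(W,S)$, of any dimension, and a subset $D\subset W$, put
$$D(\rho,u)=\sum_{w\in D}\rho(e_w)u^{\ell(w)}\in\mathrm{End}(V)[[u]].$$
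Let $W_I$ be the subgroup generated by $I\subset S$. We abbreviate $P_I=W_I(\rho,u)$ and $P=P_S$. These series have constant term $1$, so they are invertible. When $V$ is finite dimensional, we write
$$\det\Alt(W)(\rho,u)=\prod_{I\subset S}(\det P_I)^{(-1)^{|I|+|S|}}.$$

\subsection{Steinberg's formula}
Let $W^I$ be the set of $w\in W$ with $\ell(ws)>\ell(w)$ for all $s\in I$. Multiplication is a bijection $W^I\times W_I\to W$ under which lengths add \cite[\S5.12]{Hum}. Hence
\begin{equation}\label{eq-coset}
PP_I^{-1}=W^I(\rho,u).
\end{equation}
The following formula is classical in the untwisted case \cite{Ste}. The twisted case is also known (see Gyoja \cite{Gyo}, who introduced these series) and has the same proof.

\begin{lemma}\label{lem-steinberg}
If $W$ is infinite, then $\sum_{I\subset S}(-1)^{|I|}P_I^{-1}=0$.
\end{lemma}

\begin{proof}
Multiply the sum on the left by $P$ and use \eqref{eq-coset}. The term $\rho(e_w)u^{\ell(w)}$ acquires the coefficient $\sum_{I\subset J}(-1)^{|I|}$, where $J=\{s\in S:\ell(ws)>\ell(w)\}$. The set $J$ is nonempty because $W$ is infinite, so this coefficient is zero.
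\end{proof}

\section{Affine Coxeter groups of rank two}\label{sec-ranktwo}

\subsection{The factorization theorem}
From now on $S=\{s_1,s_2,s_3\}$, and the orders $m_{ij}$ of $s_is_j$ are given by one row of the following table. The table also lists the elements $w_1,w_2$ of \cite[\S3.4]{KM}, whose geometric meaning is explained in \S\ref{sec-strips}.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|l|l|}
\hline
\text{Type}&(m_{12},m_{23},m_{13})&w_1&w_2\\ \hline
\tilde A_2&(3,3,3)&s_3s_2s_1&s_3s_1s_2\\
\tilde C_2&(4,2,4)&s_3s_1s_2s_1&s_3s_1s_2\\
\tilde G_2&(6,2,3)&s_3s_1s_2&s_3s_1s_2s_1s_2\\ \hline
\end{array}
$$
Let $d_i$ be the number of letters in the word for $w_i$, and let $H_i=\{w_i^k:k\geq0\}$. We write $P_{12}$ for $P_{\{s_1,s_2\}}$, and similarly for the other subsets of $S$.

\begin{theorem}\label{thm-factor}
We have $\ell(w_i^k)=kd_i$ for all $k\geq0$. For every representation $\rho$ of $H_q(W,S)$, the series $h_i=H_i(\rho,u)$ satisfy
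\begin{equation}\label{eq-factor}
W(\rho,u)=
\begin{cases}
(P_{12}P_2^{-1})\,h_1\,(P_{23}P_3^{-1})\,h_2\,(P_1^{-1}P_{13})&\text{in type }\tilde A_2,\\[2pt]
P_{12}\,h_1\,h_2\,(P_1^{-1}P_{13})&\text{in type }\tilde C_2,\\[2pt]
(P_{12}P_1^{-1})\,h_2\,h_1\,P_{13}&\text{in type }\tilde G_2.
\end{cases}
\end{equation}
In particular, $W(\rho,u)$ is the product, in a suitable order, of $H_1(\rho,u)$, $H_2(\rho,u)$ and the series $W_I(\rho,u)^{(-1)^{|I|}}$ for $I\subsetneq S$.
\end{theorem}

The last assertion follows from \eqref{eq-factor}, because $P_\emptyset=1$ and because $P_{23}P_3^{-1}P_2^{-1}=1$ when $m_{23}=2$. Taking determinants gives the next statement.

\begin{corollary}\label{cor-det}
If $\rho$ is finite dimensional, then
$$\det\Alt(W)(\rho,u)=\det H_1(\rho,u)\,\det H_2(\rho,u).$$
\end{corollary}

\subsection{The inverse series}
Put
$$a=\rho(e_{s_1})u,\qquad b=\rho(e_{s_2})u,\qquad c=\rho(e_{s_3})u.$$
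These elements satisfy the braid relations of $W$, and $P_1=1+a$, $P_2=1+b$, $P_3=1+c$.

Let $x=\cdots cac$ be the alternating word with $m_{13}-1$ letters that ends in $c$, and let $p$ be the sum of its nonempty proper final segments. Let $y=bab\cdots$ be the alternating word with $m_{12}-1$ letters that begins with $b$, and let $r$ be the sum of its nonempty proper initial segments. Thus $xa$ and $ay$ represent the longest elements of the two dihedral groups containing $s_1$.

\begin{lemma}\label{lem-key}
Let $E=1+a-par+xa(1+a)y$. Then
\begin{equation}\label{eq-key}
P_{13}P^{-1}P_{12}=E+P_{13}\,(P_{23}^{-1}-P_3^{-1}P_2^{-1})\,P_{12}.
\end{equation}
\end{lemma}

\begin{proof}
Group the seven terms given by Lemma \ref{lem-steinberg} as
$$P^{-1}=(P_{13}^{-1}+P_{12}^{-1}-P_1^{-1})+(1-P_3^{-1})(1-P_2^{-1})+(P_{23}^{-1}-P_3^{-1}P_2^{-1}).$$
Listing the elements of the dihedral groups gives
\begin{align*}
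P_{13}&=(1+p+x)P_1,& P_{13}(1-P_3^{-1})&=p+xP_1,\\
P_{12}&=P_1(1+r+y),& (1-P_2^{-1})P_{12}&=r+P_1y.
\end{align*}
Indeed, by \eqref{eq-coset}, $P_{13}-P_{13}P_3^{-1}$ is the sum over the elements that have a reduced word ending in $s_3$, which is $p+x+xa$. The formula below it is the mirror image.

After multiplication by $P_{13}$ on the left and $P_{12}$ on the right, the first two groups therefore contribute
\begin{align*}
P_1-(p+x)P_1(r+y)+(p+xP_1)(r+P_1y)&=P_1-p(P_1-1)r+x(P_1^2-P_1)y\\
&=E.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm-factor}}
Let $\bar w_i$ be the word for $w_i$ with $s_1,s_2,s_3$ replaced by $a,b,c$. We first prove \eqref{eq-factor} with $(1-\bar w_i)^{-1}$ in place of $h_i$. In types $\tilde C_2$ and $\tilde G_2$ we have $bc=cb$, so the last term of \eqref{eq-key} vanishes and we only have to factor $E$.

\medskip\noindent\textbf{Type $\tilde C_2$.}
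Here $x=cac$ commutes with $a$, and $p=(1+a)c$, $y=bab$, $r=b+ba$. Since $cac\cdot abab=cac\cdot baba=cab\cdot caba$,
$$E=(1+a)(1-cab-caba+cac\cdot abab)=P_1(1-cab)(1-caba).$$

\medskip\noindent\textbf{Type $\tilde G_2$.}
Here $y=babab$ commutes with $a$, and $r=(b+bab)(1+a)$, $x=ac$, $p=c$. Since $aca\cdot babab=cac\cdot babab=cab\cdot cabab$,
$$E=(1-cab-cabab+aca\cdot babab)(1+a)=(1-cab)(1-cabab)P_1.$$

\medskip\noindent\textbf{Type $\tilde A_2$.}
Here $x=ac$, $p=c$, $y=ba$, $r=b$, so $E=1+a-cab+cac(ba+bab)$. Put
$$L=P_{13}P_3^{-1}=1+a+ca,\quad M=P_{23}P_3^{-1}=1+b+cb,\quad N=P_2^{-1}P_{12}=1+a+ab.$$
The last term of \eqref{eq-key} is $LM^{-1}(1+b)N-LN=-LM^{-1}cbN$. We also have $P_1(1-cab)=L-caM$, because $aca=cac$, and $(1-cba)P_2=M-cbN$. Hence
\begin{align*}
P_1(1-cab)\,M^{-1}\,(1-cba)P_2&=(L-caM+cacbN)-LM^{-1}cbN\\
&=E-LM^{-1}cbN=P_{13}P^{-1}P_{12}.
\end{align*}

In each type we have now factored $P_{13}P^{-1}P_{12}$, and solving for $P$ gives \eqref{eq-factor} with $(1-\bar w_i)^{-1}$ in place of $h_i$.

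To obtain the lengths, apply this identity with $q=1$ to the regular representation of $\mathbb{Q}[W]$. Then $P=\sum_{v\in W}vu^{\ell(v)}$ and $\bar w_i=w_iu^{d_i}$. By \eqref{eq-coset} and its mirror image, each factor on the right, bracketed as shown, is a sum of monomials $vu^n$ with positive coefficients and with constant term $1$. Nothing cancels when the product is expanded, so $w_i^ku^{kd_i}$ occurs in $P$. This means that $\ell(w_i^k)=kd_i$. Consequently, for all $q$ and $\rho$,
\begin{equation}\label{eq-H}
H_i(\rho,u)=\sum_{k\geq0}\bar w_i^{\,k}=(1-\bar w_i)^{-1}=\bigl(1-\rho(e_{w_i})u^{\ell(w_i)}\bigr)^{-1}.
\end{equation}
This completes the proof. \qed

\begin{remark}
The same comparison of monomials shows that each $v\in W$ is, in exactly one way, a product of one term from each factor in \eqref{eq-factor}, and that lengths add. So we also recover a length-preserving decomposition of $W$ as in \cite[\S3.5]{KM}. In type $\tilde G_2$, the text there lists $H_1$ before $H_2$, while the figures there show the order found above.
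\end{remark}

\section{Zeta functions of straight strips}\label{sec-zeta}

This section translates Corollary \ref{cor-det} into geometry. The definitions are those of \cite{KM}.

\subsection{Straight strips}\label{sec-strips}
Realize the Coxeter complex $\scrA$ of $W$ as a tiled Euclidean plane with fundamental chamber $\scrC$. Then $\ell(v)$ is the number of walls separating $\scrC$ from $v\scrC$. Take the vertex fixed by $s_1$ and $s_2$ as origin.

The linear part of $s_3$ is $s_1s_2s_1$ in types $\tilde A_2$ and $\tilde C_2$, and $s_1s_2s_1s_2s_1$ in type $\tilde G_2$. So $w_2$ always has linear part $s_1$, while $w_1$ has linear part $s_2$ in type $\tilde A_2$ and $s_1s_2s_1$ in type $\tilde G_2$. These elements have infinite order by Theorem \ref{thm-factor}, so they are glide reflections whose axes are parallel to walls. In type $\tilde C_2$, the element $w_1=s_3\cdot s_1s_2s_1$ is a translation along the wall of $s_2$.

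Fix $w\in\{w_1,w_2\}$. The \emph{straight strip} $\scrT$ of type $w$ is the region that contains $\scrC$ and lies between two consecutive walls parallel to the direction of $w$. Let $\scrL$ be its middle line, oriented in the direction of $w$. The following lemma confirms that $w$ generates the stabilizer of the oriented strip.

\begin{lemma}\label{lem-stab}
The elements of $W$ that preserve $\scrT$ and act on $\scrL$ by a translation are exactly the powers of $w$.
\end{lemma}

\begin{proof}
The element $w^2$ is a translation along $\scrL$. A wall parallel to $\scrL$ that separated $\scrC$ from $w\scrC$ would thus also separate $w\scrC$ from $w^2\scrC$, contrary to $\ell(w^2)=2\ell(w)$. So $w$ belongs to the group in question.

Choose $z\in\scrL$ in the interior of a chamber. Its $W$-orbit is free and discrete, so the group is infinite cyclic. Write $w=v^m$ with $v$ a generator and $m\geq1$, and let $d$ be the number of walls separating $z$ from $vz$. Then $kmd$ walls separate $z$ from $w^kz$. This number differs from $\ell(w^k)=k\ell(w)$ by a bounded amount, so $\ell(w)=md$. Now $d$ is the length of a conjugate of $v$, and elements of length at most $2$ have finite order. Hence $d\geq3$, and $\ell(w)\leq5$ forces $m=1$.
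\end{proof}

\subsection{Finite quotients of buildings}
Let $G$ be the group of $F$-points of a simply connected split simple group of rank two, with affine Weyl group $W$, and let $q$ be the order of the residue field of $F$. We regard $\scrA$ as an apartment of the Bruhat--Tits building $\scrB$ of $G$. The group $G$ preserves types, each element of $W$ acts on $\scrA$ as some element of $G$, and the stabilizer of $\scrC$ is the compact open Iwahori subgroup. The Weyl distance $\delta$ between chambers satisfies $\delta(v\scrC,v'\scrC)=v^{-1}v'$ for $v,v'\in W$, and has the following standard properties \cite{IM}, \cite[Chapters 5 and 6]{AB}.
\begin{itemize}
\item[(B1)] The orbits of $G$ on ordered pairs of chambers are the fibres of $\delta$.
\item[(B2)] Suppose $\ell(vv')=\ell(v)+\ell(v')$. Then $\delta(C,C')=vv'$ if and only if some chamber $D$ satisfies $\delta(C,D)=v$ and $\delta(D,C')=v'$. In that case $D$ is unique.
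\end{itemize}
Let $\Ga$ be a discrete torsion-free cocompact subgroup of $G$, and let $\scrB_\Ga=\Ga\backslash\scrB$. The group $\Ga$ acts freely on chambers, with finitely many orbits. The representation $\pi_\Ga$ of $H_q(W,S)$ on the $\Ga$-invariant complex functions on chambers is given by
$$(\pi_\Ga(e_v)f)(C)=\sum_{\delta(C,D)=v}f(D).$$

\subsection{Closed straight strips}
A \emph{pointed straight strip} of type $w$ is a pair $(g\scrC,g\scrT)$ with $g\in G$. Suppose that $h\in G$ preserves $\scrT$ and that $h\scrC=v\scrC$ with $v\in W$. Then $h=v$ on $\scrT$, since a chamber of $\scrA$ is determined by its Weyl distance from $v\scrC$. In particular, to give the pair $(g\scrC,g\scrT)$ is the same as to give the restriction $g|_\scrT$.

A \emph{closed pointed straight strip} of type $w$ in $\scrB_\Ga$ is a $\Ga$-orbit of triples $(\ga,g\scrC,g\scrT)$, where $\ga\in\Ga$ and $g^{-1}\ga g$ preserves $\scrT$ and translates $\scrL$ in the positive direction. Here $\Ga$ acts on the first entry by conjugation. By the previous paragraph and Lemma \ref{lem-stab}, the condition on $\ga$ says that
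\begin{equation}\label{eq-closed}
\ga g=gw^k\quad\text{on }\scrT
\end{equation}
for some $k\geq1$, which is called the \emph{length}. If $N_k$ denotes the number of closed pointed straight strips of length $k$, the zeta function of type $w$ is
$$Z_w(\scrB_\Ga,u)=\exp\Bigl(\sum_{k\geq1}\frac{N_k}{k}u^k\Bigr).$$
Forgetting the chamber $g\scrC$ gives a \emph{closed straight strip}. It is \emph{primitive} if it is not a repetition $(\ga_0^m,g\scrT)$, with $m\geq2$, of a closed straight strip $(\ga_0,g\scrT)$.

Let $Y$ be the directed graph whose vertices are the chambers of $\scrB$, with an arc $C\to D$ whenever $\delta(C,D)=w$. The compactness argument in the next proof is adapted from \cite[\S4.3]{KM}.

\begin{lemma}\label{lem-walk}
The map $g|_\scrT\mapsto(gw^n\scrC)_{n\in\Z}$ is a bijection from the pointed straight strips of type $w$ to the walks $(C_n)_{n\in\Z}$ in $Y$.
\end{lemma}

\begin{proof}
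Let $(C_n)$ be a walk. Since $\ell(w^k)=k\ell(w)$, property (B2) shows that $\delta(C_{-n},C_n)=w^{2n}$ for $n\geq0$, and that $C_{-n}$ and $C_n$ determine the terms between them. By (B1), the set
$$\{g\in G: gw^j\scrC=C_j\text{ for }|j|\leq n\}$$
is therefore nonempty. These sets are compact and decrease with $n$, so they have a common element. This proves surjectivity.

For injectivity, let $D$ be a chamber of $\scrT$. Only finitely many walls separate $D$ from $\scrC$, and none of them is parallel to $\scrL$. So for large $n$, each of them separates $w^{-n}\scrC$ from $w^n\scrC$. As $\scrC$ lies on a minimal gallery between these two chambers, no wall can separate $D$ from both of them. Thus $D$ also lies on such a gallery. By (B2), the chambers $gw^{-n}\scrC$ and $gw^n\scrC$ determine $gD$.
\end{proof}

\subsection{The zeta identity}

\begin{theorem}\label{thm-zeta}
We have
$$Z_w(\scrB_\Ga,u)=\det(1-\pi_\Ga(e_w)u)^{-1}=\prod_{\sigma}(1-u^{\ell(\sigma)})^{-1},$$
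where $\sigma$ ranges over the primitive closed straight strips of type $w$ and $\ell(\sigma)$ is the length of $\sigma$.
\end{theorem}

\begin{proof}
Under Lemma \ref{lem-walk}, condition \eqref{eq-closed} becomes $\ga C_n=C_{n+k}$ for all $n$. Since $\Ga$ acts freely on $Y$, the $\Ga$-orbits of such pairs $(\ga,(C_n))$ correspond, by path lifting, to the based closed walks of length $k$ in the finite directed graph $\Ga\backslash Y$. This graph has adjacency matrix $\pi_\Ga(e_w)$. Hence $N_k=\tr\pi_\Ga(e_w)^k$, which gives the first equality.

By Lemma \ref{lem-stab}, two triples with the same $\ga$ and the same strip differ by replacing $g$ with some $gw^j$, that is, by shifting the walk. So closed straight strips correspond to closed walks up to rotation, and repetitions correspond to repetitions. The second equality is then the usual Euler product of a finite directed graph \cite{BL}.
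\end{proof}

By \eqref{eq-H} and Theorem \ref{thm-zeta}, we have $\det H_i(\pi_\Ga,u)=Z_{w_i}(\scrB_\Ga,u^{\ell(w_i)})$. Corollary \ref{cor-det} now gives the formula of Kang and McCallum.

\begin{theorem}\label{thm-main}
For every discrete torsion-free cocompact subgroup $\Ga$ of $G$,
$$\det\Alt(W)(\pi_\Ga,u)=Z_{w_1}(\scrB_\Ga,u^{\ell(w_1)})\,Z_{w_2}(\scrB_\Ga,u^{\ell(w_2)}).$$
\end{theorem}

\begin{thebibliography}{Hum}

\bibitem[AB]{AB} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[BL]{BL} R. Bowen and O. E. Lanford III, \emph{Zeta functions of restrictions of the shift transformation}, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 43--49.

\bibitem[Gyo]{Gyo} A. Gyoja, \emph{A generalized Poincar\'e series associated to a Hecke algebra of a finite or $p$-adic Chevalley group}, Japan. J. Math. (N.S.) 9 (1983), 87--111.

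\bibitem[Has]{Has} K. Hashimoto, \emph{Zeta functions of finite graphs and representations of $p$-adic groups}, Adv. Stud. Pure Math. 15 (1989), 211--280.

\bibitem[Hof]{Hof} J. W. Hoffman, \emph{Remarks on the zeta function of a graph}, Discrete Contin. Dyn. Syst. (2003), suppl., 413--422.

\bibitem[Hum]{Hum} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem[Iha]{Iha} Y. Ihara, \emph{On discrete subgroups of the two by two projective linear group over $p$-adic fields}, J. Math. Soc. Japan 18 (1966), 219--235.

\bibitem[IM]{IM} N. Iwahori and H. Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES 25 (1965), 5--48.

\bibitem[KL]{KL} M.-H. Kang and W.-C. W. Li, \emph{Zeta functions of complexes arising from $\mathrm{PGL}(3)$}, Adv. Math. 256 (2014), 46--103.

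\bibitem[KM]{KM} M.-H. Kang and R. McCallum, \emph{Twisted Poincar\'e series and zeta functions on finite quotients of buildings}, arXiv:1606.07317. Section numbers refer to the arXiv version.

\bibitem[KY1]{KY1} M.-H. Kang and J.-K. Yu, \emph{Hecke algebra-valued Poincar\'e series and geometric factorization of affine Weyl groups}, arXiv:1903.00703.

\bibitem[KY2]{KY2} M.-H. Kang and J.-K. Yu, \emph{Zeta functions of $\mathrm{PGL}_n$ over non-Archimedean local fields}, arXiv:2607.21262.

\bibitem[Ste]{Ste} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).

\end{thebibliography}

\end{document}
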